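# Sylow subgroups with a unique maximal overgroup: a short proof and a corrected list

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R\ne1$ be a Sylow $r$-subgroup of a finite group $G$. Call $G$ **$r$-minimal** if $R$ lies in exactly one maximal subgroup, which we denote by $H$.

Aschbacher [A1] described the almost simple 2-minimal groups, and Parker and Rowley [PR] studied a closely related notion. Baumeister, Burness, Guralnick and Tong-Viet [BBGT] gave a classification for all $G$ and $r$. Theirs is the only proof I know. It treats each family of simple groups separately, and subdivides each family of Lie type by the order of $q$ modulo $r$.

This paper gives a shorter proof. The following points are new.

1. One argument with the wreath-product structure of $R$ finds the candidates among the classical groups, for all families and all primes other than the characteristic. Three general arguments remove most exceptional cases.
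2. One divisibility condition, $(*)$ below, replaces all the subfield conditions of [BBGT]. It also makes almost all their quadratic-residue conditions unnecessary.
3. For noncyclic $R\cap T$, where $T$ is the socle, almost simple overgroups in classical groups are excluded by a rank estimate and an auxiliary Zsigmondy prime.
4. The proof uses neither [A1], nor the Guralnick–Saxl eigenspace theorem, nor the unpublished result on $E_8(q)$ quoted in [BBGT]. It needs no new computer calculation.

The tables in the arXiv version of [BBGT] are not correct as printed: they omit several infinite families and include some non-examples. I therefore prove the full classification in corrected form, and Section 10 gives the main differences. Like the original, the proof depends on the classification of finite simple groups and on published lists of maximal subgroups.

The outline of the reduction in Section 4, the use of [GPPS], and the element $y$ in Section 8 come from [BBGT]. No result of that paper is assumed.

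## 2. The classification

If $R\trianglelefteq G$, then $G$ is $r$-minimal exactly when $G/R$ is a nontrivial cyclic group of prime-power order. Otherwise we may factor out $O_r(G)$ and then the Frattini subgroup, since both lie in every maximal overgroup of $R$.

**Theorem A.** *Suppose $O_r(G)=\Phi(G)=1$. Then $G$ is $r$-minimal if and only if $G=NR$ with $N\trianglelefteq G$, and either*

1. *$N$ is an elementary abelian $r'$-group on which $R$ acts faithfully and irreducibly; or*
2. *$N=T_1\times\dots\times T_k$, with nonabelian simple factors permuted transitively by $R$, and the almost simple group $N_G(T_1)/C_G(T_1)$ is $r$-minimal.*

Now let $G$ be almost simple with socle $T$, and put $R_0=R\cap T$. We regard $L_2(4)$, $L_2(5)$, $L_4(2)$ as alternating and ${}^2F_4(2)'$ as sporadic. We regard $A_6$, $L_3(2)$, $U_4(2)$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(9)$, $L_2(7)$, $PSp_4(3)$, $U_3(3)$, $L_2(8)$.

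Suppose $T$ is of Lie type over $\mathbb F_q$, where $q=p^f$ and $p\ne r$. For odd $r$, let $d$ be the order of $q$ modulo $r$, and let $t$ be the $r$-part of $q^d-1$. For any $r$, let $e(x)$ be the least $e\ge1$ with $x^e\equiv\pm1\pmod r$. The field condition is

$$(*)\qquad\text{the $r'$-part of $f$ divides } e(p).$$

For $r\le3$ it says that $f$ is a power of $r$.

**Theorem B.** *$G$ is $r$-minimal if and only if $G/T$ is an $r$-group and one of the following holds.*

**(a)** *$T=A_n$, and either $n=r^a+1$ with $a\ge2$, or $n=2r$, or $n=r^2$, or $n=r$. In the last case either $r=5$, or $r\ne11,23$ and $r$ is not of the form $(u^k-1)/(u-1)$ with $u$ a prime power. Here $H$ is the intersection of $G$ with $S_{n-1}$, $S_r\wr S_2$, $S_r\wr S_r$ or $AGL_1(r)$, respectively.*

**(b)** *$(G,r,H)$ is one of $(M_{11},11,L_2(11))$, $(M_{22},11,L_2(11))$, $(He,17,Sp_4(4){:}2)$, $(Ru,29,L_2(29))$, $(Co_2,23,M_{23})$, $(Co_3,23,M_{23})$, $(HN,19,U_3(8){:}3)$, $(\mathbb M,47,2.\mathbb B)$, $(\mathbb M,71,L_2(71))$. Or $H=N_G(R)$ and $(G,r)$ is one of $(M_{23},23)$, $(J_1,19)$, $(J_3,3)$, $(J_4,29)$, $(J_4,43)$, $(Ly,37)$, $(Ly,67)$, $(Fi_{24}',29)$, $(\mathbb B,47)$, $(\mathbb M,59)$.*

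**(c)** *$T$ is of Lie type in characteristic $r$, and $H=N_G(R_0)$. Either $T$ has Lie rank one, or $r=2$, $T$ is $L_3(q)$ or $Sp_4(q)$, and $G$ interchanges the two classes of maximal parabolic subgroups.*

**(d)** *$p\ne r$, condition $(*)$ holds, and $G$ has the shape and satisfies the restriction in a row of Table 1 or 2.*

**(e)** *$(G,r,H)$ is one of $(PGL_3(4),3,PGU_3(2))$, $(U_3(3),7,L_2(7))$, $(U_5(2),11,L_2(11))$, $(Sp_6(2),3,O_6^-(2))$. Or $H=N_G(R)$, $f$ is an odd prime, and $(G,r)$ is $(L_2(2^f),3)$ or $({}^2B_2(2^f),5)$.*

**Table 1: $r$ odd.** Orders of $\epsilon q$ are taken modulo $r$, and $a\ge0$.

| | $T$ | Shape | Type of $H$ | Restriction |
|---|---|---|---|---|
| 1 | $L_2(q)$ | $d=2$ | $GL_1(q^2)$ | $t\ne3,5$ |
| 2 | $L_n^\epsilon(q)$ | $n=r$, $r\mid q-\epsilon$ | $GL_1^\epsilon(q)\wr S_r$ | $t\ne3$ |
| 3 | $L_n^\epsilon(q)$ | $\epsilon q$ has order $n$, a power of an odd prime $s$ | $GL_{n/s}^\epsilon(q^s)$ | $t\ne2n+1$ |
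| 4 | $PSp_n(q)$ | $d=n=2^a\ge4$, $q$ odd | $Sp_{n/2}(q^2)$ | $t\ne n+1,\ 2n+1$ |
| 5 | $P\Omega_n^-(q)$ | $d=n\ge8$; $n/2$ is a power of 2, resp. a prime | $O^-_{n/2}(q^2)$, resp. $GU_{n/2}(q)$ | $t\ne n+1$ |
| 6 | $U_n(q)$ | $d/2\ge3$ odd, $n=1+r^ad/2$ | $GU_{n-1}(q)\times GU_1(q)$ | $t\ne2n-1$ if $q$ is odd; $(n,q)\ne(6,2)$ |
| 7 | $\Omega_n(q)$ | $d$ even, $n=1+r^ad\ge7$, $q$ odd | $O^-_{n-1}(q)\times O_1(q)$ | $t\ne n,\ 2n-1$; $9\mid t$ if $n=7$ |
| 8 | ${}^2B_2,{}^2G_2,{}^3D_4,{}^2F_4$ | $d=4,6,12,12$, respectively | $N_G(R_0)$ | none |
| 9 | ${}^3D_4(q)$ | $r=3\mid q-\epsilon$ | $A_2^\epsilon(q)\times(q^2+\epsilon q+1)$ | none |
| 10 | $G_2(q)$ | $r=3\mid q-\epsilon$ | $A_2^\epsilon(q)$ | $t\ne3$ |
| 11 | $G_2(q)$ | $\epsilon q$ has order 3, $p\ne3$ | $A_2^\epsilon(q)$ | $t\ne7,13$; $(q,r)\ne(11,19)$ |
| 12 | $F_4(q)$ | $d=8$, $q$ odd | $B_4(q)$ | $t\ne17$, or $q=9$ |
| 13 | $F_4(q)$ | $d=12$, $q$ odd | ${}^3D_4(q)$ | $t\ne13$ |
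| 14 | $E_6^\epsilon(q)$ | $\epsilon q$ has order 9 | $A_2^\epsilon(q^3)$ | $t\ne19$, or $p\equiv\pm2\pmod5$ |
| 15 | $E_7(q)$ | $d=18$ | ${}^2E_6(q)\times(q+1)$ | $t\ne19,37$, or $q=2$ |
| 16 | $E_8(q)$ | $d=15,30$ | $N_G(R_0)$ | $t\ne31,61$ |

**Table 2: $r=2$, $q$ odd.**

| | $T$ | Shape | Type of $H$ | Restriction |
|---|---|---|---|---|
| 17 | $L_2(q)$ | $4\mid q-\epsilon$ | $D_{q-\epsilon}$ | $\lvert R\rvert\ge16$ if $f=1$; $G\not\le P\Sigma L_2(q)$ if $f>1$ |
| 18 | $L_n^\epsilon(q)$ | $n=2^a+1\ge3$, $4\mid q+\epsilon$ | $GL^\epsilon_{n-1}(q)\times GL^\epsilon_1(q)$ | $G\not\le P\Gamma L_n(q)$ if $\epsilon=+$; $T\ne U_3(5)$ |
| 19 | $\Omega_n(q)$ | $n=2^a+1\ge5$ | $O^+_{n-1}(q)\times O_1(q)$ | $q\equiv\pm1\pmod8$ |
| 20 | $P\Omega_n^\epsilon(q)$ | $n=2^a+2\ge6$, $4\mid q+\epsilon$ | $O^+_{n-2}(q)\times O_2^\epsilon(q)$ | $G$ interchanges the two $T$-orbits of nonsingular points |

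## 3. Quoted results

Besides standard Lie theory and the order formulae, we use the following. A few further results are stated where they are applied.

**(Q1) Lists of maximal subgroups.** For sporadic groups we use [At, Wi, DLPP]. A core-free maximal subgroup of a classical group lies in a geometric class $\mathcal C_1,\dots,\mathcal C_8$, or in the class $\mathcal S$ of absolutely irreducible almost simple groups [A2]. Orders, class numbers and maximality are read from [KL, Chapters 3–4] and, for $n\le12$, from [BHR, Chapter 8]. For exceptional groups we use [BHR, Ma, LSS, CLSS, C1, C2].

**(Q2)** [LSe, C3] In $E_8(q)$, a maximal subgroup that is neither a subfield subgroup nor derived from a positive-dimensional subgroup has socle $L_2(p^b)$ with $p^b\le2624$, or belongs to an explicit finite list. The only primes $\equiv1\pmod{15}$ dividing orders in that list are 31 and 61, each to the first power.

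**(Q3)** [GPPS, Examples 2.6–2.9; see also GM, Theorem 2.2] Let $M\le PGL_n(F)$ be of class $\mathcal S$ with socle $S$, where $F$ has characteristic $p$. Suppose a prime $s$ divides $|M|$, and $|F|$ has order $\delta\ge\max(3,n-1)$ modulo $s$. Then one of the following holds.

- $S$ is of Lie type in characteristic $p$, and $\delta=6$ or $(\delta,p)=(4,2)$.
- $S$ is alternating, sporadic or of Lie type in another characteristic, and $|M|_s=s\in\{\delta+1,2\delta+1\}$.

In the second case, if $s=2\delta+1\ge11$, then $S=L_2(s)$, or $\delta$ is odd and $S$ is sporadic. The only such sporadic example with $n=\delta+1$ and $p=2$ is $M_{22}$, with $n=6$.

**(Q4) Weil modules** [HM, Table 2]. Let $r\ge7$ and $p\ne r$. Then $SL_2(r)$ has absolutely irreducible modules of dimension $(r-1)/2$ in characteristic $p$. It has ones of dimension $(r+1)/2$ if and only if $p$ is odd. They are defined over $\mathbb F_q$ if $q$ is a square modulo $r$, and are unitary over $\mathbb F_{q^2}$ if $q$ is a nonsquare and $r\equiv3\pmod4$. If $r\equiv1\pmod4$, the larger ones are orthogonal. The smaller ones are then symplectic and preserve no nonzero quadratic form.

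**(Q5) Ranks and degrees** [GLS, 4.10.3 and Table 5.6.1; KL, §5.3]. Let $r$ be odd, and let the simple group $S$ have a faithful projective representation of degree $n\ge13$ in characteristic $p$.

- If $S$ is sporadic, its $r$-rank is at most 8 for $r=3$, and at most 4 for $r\ge5$.
- If $S=A_k$, then $n\ge k-2$.
- Let $S$ be of Lie type over $\mathbb F_u$, with algebraic group of rank $\ell$. If $r\nmid u$, then $\mathrm{Inndiag}(S)$ has $r$-rank at most $\ell$, and at most $\ell/2$ if $r\nmid u^2-1$. If $p\nmid u$ and $S$ is not a Suzuki group, the Landazuri–Seitz bounds give $u^\ell\le2n+1$. For $G_2(u)$ with $u\ge5$ they give $n\ge u^3-u$.

**(Q6)** [LS] In rows 18–20, a core-free maximal subgroup of odd index is one of the following: a subfield subgroup of odd degree; the stabiliser of a nondegenerate subspace (for linear groups, of a subspace or a pair of subspaces); the stabiliser of a decomposition into isometric summands; or the normaliser of $M_{10}<U_3(5)$. For orthogonal dimensions 5 and 6, see also [BHR].

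**(Q7)** [GLS, Theorem 7.6.1] Let $r\ge5$ and $r\ne p$. A simple exceptional group of characteristic $p$ and $r$-rank at least 2, other than ${}^2F_4(2)'$, has no strongly $r$-embedded subgroup.

## 4. The reduction and the basic test

*Proof of Theorem A.* Suppose $G$ is $r$-minimal, and let $C$ be the core of $H$. By the Frattini argument $G=CN_G(R\cap C)$. So $N_G(R\cap C)$ contains $R$ but is not in $H$, and hence equals $G$. Thus $C$ is an $r'$-group. A maximal subgroup supplementing $C$ would have $r'$-index and so be conjugate to $H$, which is absurd. Therefore $C\le\Phi(G)=1$.

It follows that $G=NR$ for a minimal normal subgroup $N$. If $N$ is abelian we get (1). Otherwise $N=T_1\times\dots\times T_k$, with $R$ transitive on the factors. Moreover $r$ divides $|N|$. If it did not, $R$ would normalise a Sylow subgroup of $N$ for every prime, and these would all lie in $H$.

Now take any $G=NR$ of this form with $r$ dividing $|N|$. The overgroups of $R$ correspond to the $R$-invariant subgroups $K\le N$ containing $R\cap N$. If $K$ projects onto $T_1$, then $1\ne K\cap T_1\trianglelefteq T_1$, so $K=N$. Hence a maximal proper $K$ is the product of its projections. Such $K$ therefore correspond bijectively to the maximal proper $N_R(T_1)$-invariant subgroups of $T_1$ containing $R\cap T_1$. These in turn correspond to the maximal overgroups of a Sylow $r$-subgroup of $N_G(T_1)/C_G(T_1)$.

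This proves both directions in case (2). In case (1), $R$ is itself maximal. ∎

From now on $G=TR$ is almost simple and $R_0\ne1$.

**Lemma 1.**

1. *$G$ is $r$-minimal if and only if it has just one class of maximal subgroups of $r'$-index.*
2. *If $G$ is $r$-minimal, then every proper $R$-invariant subgroup of $T$ lies in $H$, and $T\not\le H$.*
3. *If $T$ has characteristic $p\ne r$ and $R$ normalises a proper parabolic subgroup of $T$, then $G$ is not $r$-minimal.*

*Proof.* (1) Some maximal subgroup contains $N_G(R)$, and by Sylow's theorem $R$ lies in just one of its conjugates.

(2) If $K\ne1$ is such a subgroup, then $KR\le N_G(K)<G$.

(3) The number of opposite parabolic subgroups is a power of $p$, so $R$ normalises one of them. Two opposite parabolic subgroups generate $T$. ∎

We use the following count without comment. Suppose $K$ has $r'$-index in $T$, and its $\mathrm{Aut}(T)$-class splits into a number of $T$-classes prime to $r$. Then $R$ normalises a member of that class.

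## 5. Sporadic groups, alternating groups, and $r=p$

For sporadic groups, (b) is read from the indices in (Q1) by Lemma 1(1).

**Alternating groups.** Let $T=A_n$, and embed $R$ in a Sylow subgroup $Q$ of $S_n$. The stabiliser in $T$ of a partition into two parts, or into $r$ equal parts of size at least 4, is maximal [LPS]. It preserves no other two-part partition or nontrivial block system.

Suppose $G$ is $r$-minimal. Then $Q$ has at most two orbits. If it has two and neither is a point, it also preserves a system of blocks of size $r$, so $n=2r$. If it is transitive and $n>r$, it has blocks of sizes $r$ and $n/r$, so $n=r^2$. Thus $n$ is $r$, $2r$, $r^2$ or $r^a+1$. The transitive subgroup $L_2(r)$ excludes $n=r+1$.

Conversely, let $n$ be $2r$, $r^2$, or $r^a+1$ with $a\ge2$. The case $n=5$ is immediate. Otherwise $R$ contains an $r$-cycle fixing at least three points, or $n\ge9$ and $R$ contains a double transposition. By Jordan's theorems [DM, §3.3], every primitive overgroup of $R$ contains $T$. So a maximal overgroup stabilises a two-part partition or a block system. In each case $R$ preserves exactly one of these.

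Finally let $n=r$. A transitive group of degree $r$ not containing $A_r$ lies in a conjugate of $AGL_1(r)$, or has socle $L_2(11)$, $M_{11}$, $M_{23}$, or $L_k(u)$ with $r=(u^k-1)/(u-1)$ [DM, §§3.5, 7.7]. If no such insoluble group exists, then $H=N_G(R)$. If one exists and $G$ is $r$-minimal, then $H$ is insoluble and is normalised by $N_{S_r}(R)=AGL_1(r)$. This is impossible, since for $r>5$ the Sylow $r$-normalisers of the listed groups have order less than $r(r-1)$. This proves (a).

**Defining characteristic.** Let $r=p$. By the Tits lemma and the Borel–Tits theorem [GLS, 2.6.7 and 3.1.3], the maximal overgroups of $R$ are the normalisers of the maximal $R$-invariant parabolic subgroups. These correspond to the $R$-orbits on the nodes of the Dynkin diagram of the building. There is a single orbit exactly in case (c).

From now on $T$ is of Lie type and $r\ne p$. In each row of the tables, the stated subgroup has $r'$-index and forms one class. By (Q1) it is maximal, apart from small groups noted below and row 20 when its restriction fails. We must show that $r$-minimality forces one of the shapes, and then decide when a second class exists.

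## 6. Subfield subgroups

**Lemma 2.** *Suppose $(T,r)$ has the shape of a row other than 17. If $(*)$ holds, then no subfield subgroup has $r'$-index. This includes $U_n(\sqrt q)<L_n(q)$ and ${}^2E_6(\sqrt q)<E_6(q)$. If $(*)$ fails, then $R$ normalises such a subgroup of $r'$-index.*

*Proof.* Write $q=q_0^k$ with $k$ prime. We have $e(q)=e(p)/\gcd(e(p),f)$. So $e(q_0)$ is $e(q)$ or $ke(q)$, and $(*)$ fails exactly when $e(q_0)=e(q)$ for some $k\ne r$.

Let $r$ be odd. The $r$-part of $\Phi_j(q)$ is $t$ if $j=d$, is $r$ if $j=dr^i$ with $i\ge1$, and is 1 otherwise. Compare the order formulae at $q$ and $q_0$.

- If $k=r$, then $t$ is replaced by $t/r$, and the index is divisible by $r$.
- If $e(q_0)=ke(q)$, then $d$ is replaced by $kd$. In every row the exponent of $t$ drops, and again the index is divisible by $r$.
- Otherwise $q_0$ has order $d$, or else $k=2$, $d$ is odd and $-q_0$ has order $d$. The value of $t$ is unchanged. So is the $r$-part of the order, provided that in the latter case we take the twisted form of $L_n$ or $E_6$.

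In the third case, the centraliser in $\mathrm{Aut}(T)$ of the corresponding field or graph-field automorphism has $r'$-index, so a conjugate of it contains $R$.

For $r=2$, the same formulae give odd index exactly when $k$ is odd, and the same argument applies. ∎

With two exceptions, these subgroups lie in no conjugate of the stated $H$. In classical groups they are primitive over the algebraic closure, whereas $H$ is reducible or imprimitive there. In exceptional groups their normalisers are maximal by (Q1). The exceptions are $L_2(2)$ and ${}^2B_2(2)$, which lie in torus normalisers and give the two families in (e). Apart from these families, $(*)$ is necessary.

Suppose $(*)$ holds and $t=r$. Then $r\nmid f$, so $e(p)=fe(q)$, and this divides $(r-1)/2$. Hence:

**(†)** *If $e(q)=(r-1)/2$, then $q=p$. If $e(q)=(r-1)/4$, then $q$ is the least power of $p$ that is a square modulo $r$.*

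## 7. Classical groups: finding the shapes

We first set aside three cases.

*Small groups.* For odd $r$, we read the groups with socle $L_2(9)$, $L_3(4)$, $L_6(2)$, $U_3(3)$, $U_3(5)$, $U_5(2)$ or $Sp_6(2)$ directly from [BHR]. In these groups a subgroup used below fails to be maximal. They give exactly the four individual examples in (e).

*Triality.* Groups with socle $P\Omega_8^+(q)$ that induce triality are treated in Section 9.

*Row 17.* Let $T=L_2(q)$ and $r=2$, and use Dickson's list [BHR, Tables 8.1–8.2]. Besides the normaliser of $D_{q-\epsilon}$, the maximal subgroups of odd index come from:

- subfields of odd degree;
- two classes of $PGL_2(\sqrt q)$, when $f$ is even and $G\le P\Sigma L_2(q)$;
- $A_4$, $S_4$ or $A_5$, when $f=1$ and $|R|\le8$.

Whenever one of these occurs, there are at least two classes of odd index. This gives row 17.

Now let $V=F^n$ be the natural module, with isometry group $I(V)$. For odd $r$, orthogonal groups have $n\ge7$. For $r=2$, we regard $PSp_4(q)$ and $L_4^\epsilon(q)$ as $\Omega_5(q)$ and $P\Omega_6^\epsilon(q)$.

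By Weir [We] and Carter–Fong [CF], a Sylow $r$-subgroup of $I(V)$ stabilises a decomposition

$$V=V_0\perp V_1\perp\dots\perp V_m,\tag{1}$$

with $V_1,\dots,V_m$ isometric of dimension $\delta$ and $m$ as large as possible. (For linear groups this is a direct sum.)

- For odd $r$, $V_1$ is a smallest nondegenerate space with $r$ dividing $|I(V_1)|$. A Sylow $r$-subgroup $C$ of $I(V_1)$ is cyclic of order $t$, and $I(V_0)$ is an $r'$-group.
- For $r=2$, $V_1$ is a plane, of square discriminant in the orthogonal case. Either $\dim V_0\le1$, or $V_0$ is an orthogonal plane of nonsquare discriminant.

The number of such decompositions is prime to $r$, so $R$ fixes one. It permutes $V_1,\dots,V_m$ within a Sylow $r$-subgroup $Q$ of $S_m$.

For odd $r$ we can be more precise. Modulo scalars we may take $R\le(C\wr Q)\langle\varphi\rangle$, where $\varphi$ is a field automorphism of $r$-power order. All the summands are defined over the fixed field of $\varphi$, because $\varphi$ has odd order. We choose $\varphi$ to act identically on $V_1,\dots,V_m$ and to normalise $C$.

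Assume that $G$ is $r$-minimal.

**Step 1: for odd $r$, the group $C$ is irreducible on $V_1$ and $\dim V_0\le1$. Moreover $V_0=0$ if $T$ is linear or symplectic.**

By Lemma 1(3), $R$ fixes no nonzero proper totally singular subspace. (In the linear case all subspaces count as totally singular.) If $C$ is reducible, then $V_1$ is the sum of two nonisomorphic totally singular $C$-modules. Both are fixed by $\varphi$, and the $m$ copies of one of them span such a subspace.

Next, $R$ fixes every $\varphi$-rational point of $V_0$, so $V_0$ is anisotropic. If $V_0$ were a plane, $R$ would fix at least three nonsingular points, whose stabilisers are distinct maximal subgroups.

**Step 2: $m$ is a power of $r$. If $V_0=0$ and $m>1$, we are in row 2.**

Define an $R$-invariant coarsening $\mathcal D$ of (1) as follows.

- If $m$ is not a power of $r$, take the sum over a longest $Q$-orbit, and the sum of all the other summands. For linear $T$, Lemma 1(3) then forces $G\not\le P\Gamma L_n(q)$.
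- If $m=r^a>1$ and $V_0=0$, take the sums over $r$ equal blocks of $Q$.

The stabiliser of $\mathcal D$ is maximal by (Q1), so it is $H$. Hence it contains the stabiliser of (1), which induces at least $A_m$ on the summands. So each part of $\mathcal D$ contains just one of $V_1,\dots,V_m$, and $m=2$ or $m=r$ respectively. For $r=2$ this gives $n=4$, which our convention excludes.

For odd $r$, let $z$ have order $r$ in the diagonal subgroup of $C^m$. Then $R$ normalises $\langle z\rangle$. If $z$ is not scalar, its centraliser in $T$ lies in $H$. This centraliser contains a group $SL_m^\pm(q^j)$ with coordinate axes $V_1,\dots,V_m$. That group is not monomial, since the one exception, $SU_2(2)$, does not occur in our range of dimensions. So it does not preserve $\mathcal D$, a contradiction. Thus $z$ is scalar, $\delta=1$ and $n=m=r$, which is row 2.

**Step 3: $V_0\ne0$.**

For odd $r$, irreducibility of $C$ means that $\delta=d/2$ is odd in the unitary case, and that $\delta=d$ is even in the orthogonal case. Also $\delta>1$, as $V_0\ne0$. These are the shapes of rows 6 and 7.

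For $r=2$ we obtain the shapes of rows 18–20, except that we must still exclude $L_n^\epsilon(q)$ with $4\mid q-\epsilon$. There the monomial subgroup has odd index, and it does not lie in the stabiliser of $V_0$.

**Step 4: $V=V_1$.**

Here $r$ is odd and $C$ spans a field of degree $n$ over $F$. Each intermediate field of prime degree is normalised by $R$. By (Q1), these fields give the following maximal overgroups.

- In $L_n^\epsilon(q)$, there is one for each prime dividing $n$.
- In $PSp_n(q)$, there is one for each prime dividing $n/2$, and one of type $GU_{n/2}(q)$ if $qn/2$ is odd.
- In $P\Omega_n^-(q)$, there is one for each prime properly dividing $n/2$, and one of type $GU_{n/2}(q)$ if $n/2$ is odd.

In addition, $PSp_n(q)<L_n(q)$ for even $n\ge4$, and $O_n^-(q)<Sp_n(q)$ for even $q$, have $r'$-index. Only the shapes of rows 1, 3, 4 and 5 remain.

## 8. Classical groups: the other overgroups

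Assume $(*)$ throughout this section, and put $W=V_1+\dots+V_m$.

### 8.1. Rows 18–20

The restrictions are necessary. In row 18 this follows from Lemma 1(3) and the subgroup $M_{10}$. In row 20 both classes of nonsingular points have odd size. In row 19, the monomial subgroup has odd index exactly when $q\equiv\pm3\pmod8$.

Conversely, assume the restriction and apply (Q6). Since $R_0$ is irreducible on $W$, the only possible subspace stabiliser is the stated one. In row 20 this uses the restriction, which prevents $R$ from fixing a nonsingular point.

A decomposition into isometric summands has an odd number of summands, because either $n$ is odd or the discriminant is a nonsquare. So $R_0$ fixes a summand, which must be $V_0$. But $I(V_0)$ has 2-part $2^{\dim V_0}$. Comparing orders with $I(V_0)\times(I(V_1)\wr S_m)$ gives odd index only in the monomial case just excluded. This completes Table 2.

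### 8.2. The restrictions in rows 1–7 are necessary

If $n=7$ and $d=6$ in row 7, then $G_2(q)$ has $r'$-index. Every other failure of a restriction has $t=r$. Then (†) and (Q4) supply the following subgroups of $r'$-index.

| Case | Subgroup |
|---|---|
| Row 1 | $A_4$ or $A_5$ |
| Row 2 | $3^2{:}Q_8$ |
| Row 4, $t=n+1$ | $2^{2a}.\Omega_{2a}^-(2)$ |
| Row 5 | $A_{n+1}$ on its deleted permutation module |
| $U_6(2)$ | $M_{22}$ |
| Row 7, $t=n$ | $2^{n-1}.A_n$ |
| Row 7, $n=7$, $t=3$ | $Sp_6(2)$ |
| Rows 3, 4, 6, 7, the remaining values $t=2n\pm1$ | $L_2(r)$ on a Weil module |

In this table $G=T$, except possibly in row 2, where the subgroup is normalised by a Sylow 3-subgroup of $PGL_3^\epsilon(p)$. Each subgroup is absolutely irreducible. It is primitive in rows 1–2 and perfect in rows 3–7. So it lies in no conjugate of $H$.

### 8.3. Sufficiency in rows 3–7

Assume the restriction, and let $M$ be a maximal overgroup of $R$. Here $\delta\ge2$ is the order of $|F|$ modulo $r$, and we identify $R_0$ with $P=C\wr Q$. Note that

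$$n\le1+(r-1)m.\tag{2}$$

Let $x_i\in P$ have order $r$ and act nontrivially only on $V_i$. Let $y$ be the product of an $m$-cycle in $Q$ with a generator of $C$ acting on $V_1$. The eigenvalues of $y$ on $W$ have order $tm$, and $|F|$ has order $\delta m$ modulo $tm$. So $y$ is irreducible on $W$.

**Lemma 3.** *Let $m>1$. If $x_i$ preserves a tensor decomposition of $V\otimes\bar F$, then it fixes every factor and acts as a scalar on each factor of dimension at most $\sqrt n$.*

*Proof.* The fixed space of $x_i$ has codimension $\delta$, and $\delta<\sqrt n$ because $\delta<m$. If $x_i$ is nonscalar on a factor of dimension $b$, then every eigenspace has codimension at least $n/b$. If it cyclically permutes $r$ factors of dimension $b$, then every eigenspace has dimension at most $nb^{-r}\bigl(b+(b^r-b)/r\bigr)\le n/2$. ∎

**Geometric subgroups.**

*Classes $\mathcal C_1$, $\mathcal C_3$.* If $V_0=0$, then $P$ is irreducible and Step 4 leaves only $H$. If $V_0\ne0$, the only nonzero proper invariant subspaces are $V_0$ and $W$, which give $H$. In that case an extension field structure of prime degree $s\ne r$ would make $\dim C_V(P)=1$ divisible by $s$. Degree $r$ requires $r\mid n$, so $T=\Omega_r(q)$, which has no $\mathcal C_3$-subgroup.

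*Class $\mathcal C_2$.* Each $P$-orbit of summands spans a submodule. So either $V_0$ is a summand, or $P$ is transitive, in which case $r\mid n$ and hence $n=r$. Either way the summands are points. As $r\nmid|F|-1$, the group $P$ embeds in $S_n$, so $rm\le n$. By (2) we get $m=1$ and $t=r=n$, which is excluded.

*Classes $\mathcal C_4$, $\mathcal C_7$.* If $m=1$, these subgroups meet $T$ in $r'$-groups, because $r>\delta\ge n-1$. If $m>1$, Lemma 3 excludes $\mathcal C_7$. In $\mathcal C_4$ it makes every $x_i$ scalar on the smaller factor. The dimension of that factor then divides the dimension of their common fixed space $V_0$, which is 1.

*Classes $\mathcal C_5$, $\mathcal C_8$.* By Lemma 2, only symplectic and orthogonal subgroups of $L_n^\epsilon(q)$ remain. There $\delta$ is odd, so $V$ is not self-dual for $x_1$.

*Class $\mathcal C_6$.* Here $n=s^k$ for a prime $s\ne r$, and $P$ embeds in $Sp_{2k}(s)$. If $m=1$, then $n\le r\le s^k+1$, so $t=r=n+1$, which is excluded. If $m>1$, then $T$ is unitary, $s=2$ and $7\le m\le k$. Now (2) gives $2^k<k^2$, which is false.

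**Class $\mathcal S$ with $m=1$.** The first case of (Q3) does not occur in our rows. So $t=r\in\{\delta+1,2\delta+1\}$. The restrictions and (†) leave only $t=2\delta+1$, in row 5 or in row 6 with $q=2$ and $n\ne6$. By (Q3) the socle of $M$ is $L_2(r)$, and (Q4) rules out both cases.

**Class $\mathcal S$ with $m>1$.** If $n\le12$, then $(n,r)$ is $(7,3)$ or $(11,5)$. No subgroup of class $\mathcal S$ in [BHR] then has order divisible by $|P|=rt^r$, given that $9\mid t$ when $n=7$.

Let $n\ge13$, and let $S$ be the socle of $M$. Then $m\ge5$, and $m\ge9$ if $r=3$. The group $P\le\mathrm{Aut}(S)$ has rank at least $m$, and (2) gives

$$2n+1<2rm\le2m^2.\tag{3}$$

By (Q5), $S$ is not sporadic. If $S=A_k$, then $n\ge k-2\ge rm-2$, contrary to (2). So $S$ is of Lie type over some $\mathbb F_u$, with algebraic group of rank $\ell$.

Suppose $r\nmid u$. The rank of $P$ excludes Suzuki and Ree groups, and it excludes types $D_4$ and ${}^3D_4$ when $r=3$. So $P$ induces only field automorphisms modulo $\mathrm{Inndiag}(S)$, and $m\le\ell+1$.

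*Case 1: $u$ is prime to $pr$.* By (Q5) and (3), $u^\ell<2m^2$. If $u\ge3$, this contradicts $3^{m-1}>2m^2$. If $u=2$, there are no field automorphisms of order $r$. So either $r=3$ and $\ell\ge m\ge9$, or $r\ge5$ and $\ell\ge2m$. Both give $2^\ell>2m^2$.

*Case 2: $u=r^b$.* Write $m=r^a$. By (Q5) and (3), $b\ell\le a+1$. A root system of rank $\ell$ has fewer than $2\ell^2$ positive roots, so

$$1+r+\dots+r^a\le\log_r|P|\le\log_r|\mathrm{Aut}(S)|_r\le2(b\ell)^2\le2(a+1)^2.$$

Hence $m\in\{5,7,9\}$. If $m=9$, then $b\ell\le3$, so $|\mathrm{Aut}(S)|_3\le3^9<|P|$. Otherwise $b\ell\le2$ and $|P|\ge r^6$, which forces $S=G_2(r)$. Then $n\ge r^3-r$, contrary to (2).

*Case 3: $u=p^b$.* Suppose first that $P\not\le\mathrm{Inndiag}(S)$. Then $V\otimes\bar F$ is invariant under a field automorphism $\psi$ of order $r$. By Steinberg's tensor product theorem it has the form $A\otimes A^\psi\otimes\dots\otimes A^{\psi^{r-1}}$. The element $x_1$ lies in $\mathrm{Inndiag}(S)\langle\psi\rangle$, so it preserves this decomposition. This contradicts Lemma 3.

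Thus $y$ lies in a maximal torus of $\mathrm{Inndiag}(S)$. The exponent of this torus divides $\mu(u)$, where $\mu$ is the minimal polynomial of its twisting element on the character lattice. This polynomial is a product of distinct cyclotomic polynomials.

Among the factors $\Phi_j$ of $\mu$ with $r\mid\Phi_j(u)$, choose $j$ largest. The other such indices divide $j$, so the order of $y$ divides $p^{bj}-1$. Since $|F|$ has order $n-1$ modulo the order of $y$, we have $bj\ge12$.

By Zsigmondy's theorem, $p^{bj}-1$ has a primitive prime divisor $s$. It divides $\Phi_j(u)$, and hence $|S|$. If $|F|^k\equiv1\pmod s$, then $p^{bj}-1$ divides $|F|^k-1$, so $n-1$ divides $k$. The order of $|F|$ modulo $s$ is at most $n$, so it equals $n-1\ge12$. This contradicts (Q3).

### 8.4. Sufficiency in rows 1 and 2

Row 1 follows from Dickson's list, as does the family $L_2(2^f)$ in (e).

In row 2, $R_0$ is irreducible of order $t^{r-1}$, and $n=r$ is prime. Apart from $H$ and the subgroups in Lemma 2, the geometric candidates have types $GL_1^\epsilon(q^r)$, $r^2.Sp_2(r)$ and $O_r(q)$. Their $r$-parts in $T$ are at most $r$, $r^3$ and $t^{(r-1)/2}$. All are too small when $t\ne3$. For $r\le11$, so are the $r$-parts of the groups of class $\mathcal S$ in [BHR].

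Let $r\ge13$, and let $S$ be the socle of an overgroup of class $\mathcal S$. The group $R_0$ has rank at least $r-2$. By (Q5), $S$ is neither sporadic nor alternating. If $S$ has characteristic $r$, then $u^\ell\le2r+1$ gives $S=L_2(r)$, which has $r$-rank 1.

Otherwise $\ell\ge r-3$. Since $2^{r-3}>2r+1$, the group $S$ has characteristic $p$. For $\ell\ge10$, a nontrivial irreducible module of dimension at most $\ell+3$ is a natural module of type $A_\ell$ [KL, §5.4]. This does not give a subgroup of class $\mathcal S$.

## 9. Exceptional groups

Here we include $P\Omega_8^+(q)$ when $r=3$ and $G$ induces triality.

### 9.1. Finding the shapes

Suppose $G$ is $r$-minimal.

**Abelian noncyclic $R_0$, with $r\ge5$.** The quotient $G/T$ is generated by a field automorphism of $r$-power order. The order of its fixed field is congruent to $q$ modulo $r$, so its centraliser in $T$ has the same $r$-rank as $T$. Hence $\Omega_1(R_0)\le Z(R)$. By Lemma 1(2), $H\cap T$ contains $N_T(R_0)$ and the centraliser of every element of order $r$ in $R_0$. So it is strongly $r$-embedded in $T$, contrary to (Q7).

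**Subsystems.** Suppose $q\equiv\epsilon$ modulo $r$, or modulo 4 if $r=2$, and consider the following cases. The bracketed number counts the conjugates of the subsystem $\Psi$ under the Weyl group.

| $r$ | Group: subsystem $\Psi$ |
|---|---|
| 2 | $G_2$: $A_1\tilde A_1$ [3]; $F_4$: $B_4$ [3]; $E_7$: $A_1D_6$ [63]; $E_8$: $D_8$ [135] |
| 3 | $D_4$: $A_2$ [16]; $F_4$: $A_2\tilde A_2$ [16]; $E_6^\epsilon$: $A_2^3$ [40]; $E_7$: $E_6$ [28]; $E_8$: $A_2E_6$ [1120] |
| 5 | $E_6^\epsilon$: $A_1A_5$ [36]; $E_7$: $A_1D_6$ [63]; $E_8$: $A_4^2$ [12096] |
| 7 | $E_7$: $A_7$ [36]; $E_8$: $D_8$ [135] |

Take a maximal torus $\mathbf A$ of the algebraic group on which the Frobenius map acts as $\epsilon q$. The class of $\mathbf A$ is $G$-invariant, and $N_T(\mathbf A)$ has $r'$-index and induces the whole Weyl group. So we may assume that $R$ normalises $\mathbf A$. Each bracketed number is prime to $r$, so we may also assume that $R$ fixes $\Psi$.

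The normaliser in $G$ of the corresponding subsystem subgroup is maximal [LSS, Table 5.1; BHR, Table 8.50]. It does not contain $N_T(\mathbf A)$, which moves $\Psi$. This contradicts Lemma 1(2).

**Parabolic subgroups.** In the following cases $R_0$ is cyclic and lies in a proper Levi subgroup, so Lemma 1(3) applies:

- ${}^2B_2$ and ${}^2G_2$, with $d=1$;
- $E_6^\epsilon$, with $\epsilon q$ of order 5 or 8;
- $E_7$, with $d=5,7,8,9,10,12$;
- $E_8$, with $d=7,9,14,18$.

**The remaining cases.** For odd $r$, the group $R_0$ is abelian unless some $\Phi_{dr^i}$ with $i\ge1$ divides the order polynomial of $T$. If it is abelian, its rank is the multiplicity of $\Phi_d$ [GLS, §4.10]. The order formulae therefore leave only the shapes of rows 8–16 and the following cases.

| Case | Two subgroups |
|---|---|
| ${}^2G_2$: $r=2$ or $d=2$ | $2\times L_2(q)$, $\ 2^2\times D_{(q+1)/2}$ |
| ${}^3D_4$: $r=2$ | $G_2(q)$, $\ A_1(q)A_1(q^3)$ |
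| ${}^2F_4$: $r=3$ or $d=6$ | $SU_3(q)$, $\ PGU_3(q)$ |
| $G_2$, $p=3$, $d=3,6$; $F_4$, $p=2$, $d=8,12$ | the subgroup in rows 11–13 and its image under a graph automorphism |
| $E_6^\epsilon$: $r=2$ | $D_4(q)\times(q-\epsilon)^2$, $\ D_5^\epsilon(q)\times(q-\epsilon)$ |
| $E_6^\epsilon$: $r=3\mid q+\epsilon$ | $F_4(q)$, $\ A_2(q^2)A_2^{-\epsilon}(q)$ |
| $E_6^\epsilon$: $d=12$ | $F_4(q)$, $\ {}^3D_4(q)\times(q^2+\epsilon q+1)$; in ${}^2E_6(2)$ the second is $Fi_{22}$ |
| $E_7$: $d=14$ | $A_7^-(q)$, $\ A_1(q^7)$ |
| $E_8$: $d=20$ or $(d,r)=(4,5)$ | $SU_5(q^2)$, $\ PGU_5(q^2)$ |
| $E_8$: $d=24$ | ${}^3D_4(q^2)$, $\ A_2^-(q^4)$ |

In each line both normalisers have $r'$-index in $G$. By (Q1) the first is maximal, and the second is either larger or maximal in another class. So $G$ is not $r$-minimal.

### 9.2. The restrictions

We need one existence result. Its proof is the usual Lang–Steinberg descent, as in [C1, C2], applied after reduction modulo $p$.

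**Lemma 4.** *If $q$ is a nonzero square modulo 61, then $L_2(61)\le E_8(q)$.*

*Proof.* Put $L=L_2(61)$. By [CGL], $E_8(\mathbb C)$ has a unique class of subgroups isomorphic to $L$. Identify $\mathbb C$ with $\bar{\mathbb Q}_p$ and fix an embedding $\rho$ of $L$. Let $\tau\in\mathrm{Gal}(\bar{\mathbb Q}_p/\mathbb Q_p)$ lift the $q$-power map. By uniqueness, $\tau\rho$ is conjugate to $\rho\alpha$ for some $\alpha\in\mathrm{Aut}(L)$.

Let $x\in L$ have order 61. Then $\tau\rho(x)$ is conjugate to $\rho(x)^q$, and hence to $\rho(x)$, since $q$ is a square. If $\alpha$ were outer, all nontrivial powers of $\rho(x)$ would be conjugate. The Weyl group controls fusion in a maximal torus, so it would contain an element of order divisible by 60. Its element orders are at most 30. So $\alpha$ is inner, and $\tau\rho$ is conjugate to $\rho$.

By [BHKT, Theorem 4.8], a conjugate of $\rho$ is integral, and the semisimplification $\bar\rho$ of its reduction is determined up to conjugacy by the class of $\rho$. The kernel of $\bar\rho$ is a $p$-group, so it is trivial. The class of $\bar\rho$ is fixed by the $q$-Frobenius map. By Lang's theorem, a conjugate of $\bar\rho$ takes values in $E_8(q)$. ∎

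Now assume $(*)$ and the shape of one of rows 8–16. By the orders in (Q1), the only parabolic or reductive maximal subgroup of $r'$-index is the stated one. In rows 9 and 10, $|R_0|$ is $9t^2$ and $3t^2$ respectively. In the other rows, only the stated subgroup has order divisible by $r$. Lemma 2 excludes subfield subgroups.

In $E_8(q)$, a subgroup $L_2(p^b)$ of order divisible by $r$ has $15\mid b$, which violates the bound in (Q2). Only the finitely many isomorphism types in (Q1) and (Q2) remain. Their orders allow $r'$-index only for the values of $t$ below. For each value, (†) determines $q$ from $p$, and the lists give the last column.

| Row | $t$ | Further subgroup of $r'$-index |
|---|---|---|
| 8, 9 | none | none |
| 10, 11 | 3, resp. 7 | $U_3(3){:}2$ |
| 11 | 13 | $L_2(13)$ |
| 11 | 19 | $J_1$ if $q=11$; otherwise none |
| 12 | 17 | $L_2(17)$ if $q\ne9$; otherwise none |
| 13 | 13 | ${}^3D_4(2).3$ |
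| 14 | 19 | $L_2(19)$ if $p\equiv0,\pm1\pmod5$; otherwise none |
| 15 | 19 | $U_3(8)$ if $q\ne2$; otherwise none |
| 15 | 37 | $L_2(37)$ |
| 16 | 31 | $2^{5+10}.L_5(2)$; here $q=p$ is odd |
| 16 | 61 | $L_2(61)$, by Lemma 4 |

In these cases $G=T$. The subgroup $L_2(61)$ cannot lie in the soluble group $H$. Every other subgroup listed has a maximal normaliser that is not conjugate to $H$. This gives exactly the restrictions in Table 1. The same inspection gives the Suzuki family in (e), and Theorem B is proved. ∎

## 10. Differences from the tables of [BBGT]

These remarks refer to the arXiv version.

**Omitted examples.**

- Row 6 with $a\ge1$, such as $U_{22}(3)$ with $r=7$.
- Row 7 with $d=2$ and $a\ge2$, such as $\Omega_{19}(5)$ with $r=3$.
- Dimensions 5 and 6 in rows 19–20, such as $PSp_4(7)$ and $PGL_4(3)$. These can be seen directly in [BHR], and I claim no novelty for them.

**Included non-examples.**

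- $G_2(11)$ with $r=19$, because of $J_1$.
- $F_4(7)$ with $r=13$, because of ${}^3D_4(2).3$.
- $G_2(49)$ with $r=43$, because of $G_2(7)$. More generally, $f$ must be odd for $G_2(q)$ with $d=3$ and for $E_6(q)$ with $d=9$.

Finally, for the Monster with $r=59$, the overgroup is $59{:}29$ rather than $L_2(59)$, by the later work [DLPP].
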